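\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\operatorname E}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\newcommand{\ce}[1]{\lceil#1\rceil}
\newcommand{\eqf}{\overset{fdd}=}
\newcommand{\tof}{\xrightarrow{fdd}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Exponents of operator self-similar processes\\ in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi$ be a process with values in a separable Banach space such that, for each $a>0$, $\xi(a\,\cdot)$ is distributed as $T(a)\xi$ for some bounded operator $T(a)$. In finite dimensions, the theorems of Sharpe and of Hudson and Mason allow one to take $T(a)=a^H$. We prove that both theorems fail in every infinite-dimensional separable Banach space. We give a necessary and sufficient condition for the existence of an exponent $H$ and a Banach space version of Lamperti's theorem. In Hilbert space, we show that the Gaussian limit in the functional central limit theorem for a long memory linear process may have no exponent, and we construct an operator self-similar L\'evy process that has no exponent after any linear change of the state space.
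\end{abstract}

\section{Introduction}
A stochastic process is self-similar if a change of the time unit has the same effect on its distribution as a change of the space unit. Lamperti~\cite{lamperti} proved two basic facts about such processes. Under mild regularity assumptions, they are exactly the possible limits of rescaled processes, and the space factor that corresponds to the time factor $a$ is a power $a^H$.

In $\mathbb R^q$ the space factor may be a matrix. Sharpe~\cite{sharpe} showed that every full operator-stable law, and hence the associated L\'evy process, is scaled by the matrices $a^H$ for a suitable matrix $H$. Laha and Rohatgi~\cite{laha} introduced general operator self-similar processes, and Hudson and Mason~\cite{hudson} extended both of Lamperti's results to them. Much of the finite-dimensional theory rests on the exponent $H$; see Meerschaert and Scheffler~\cite{ms} and Didier and Pipiras~\cite{didier}.

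Let $\mathbb E$ be a real separable Banach space and write $L(\mathbb E)$ for its bounded linear operators. All processes below are indexed by $t\ge0$ and are continuous in probability. The symbols $\eqf$ and $\tof$ refer to finite-dimensional distributions. The first part of the following definition is due to Matache and Matache~\cite{matache}.

\begin{dfn*}
An $\mathbb E$-valued process $\xi$ is \emph{operator self-similar} if it has a \emph{scaling family}, that is, operators $T(a)\in L(\mathbb E)$, $a>0$, with
\begin{equation}\label{eq:oss}
\{\xi(at):t\ge0\}\eqf\{T(a)\xi(t):t\ge0\}.
\end{equation}
An \emph{exponent} of $\xi$ is the generator $H$, possibly unbounded, of a $C_0$-group such that $a^H=e^{H\log a}$ is a scaling family. A \emph{scaling semigroup} is a family in $L(\mathbb E)$, indexed by $(0,1]$ or by $[1,\infty)$, that satisfies \eqref{eq:oss} and $T(ab)=T(a)T(b)$. It need not depend on $a$ continuously or measurably.
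\end{dfn*}

Infinite-dimensional examples come from limit theorems for functional time series with long memory. Consider a linear process
\begin{equation}\label{eq:X}
X_k=\sum_{j=0}^\infty u_j\varepsilon_{k-j}
\end{equation}
in a Hilbert space, where the $\varepsilon_k$ are independent and identically distributed and $u_j$ behaves like $j^{-D}$. Functional central limit theorems were proved by Ra\v ckauskas and Suquet~\cite{rs} for self-adjoint $D$ commuting with the covariance of $\varepsilon_0$, by Characiejus and Ra\v ckauskas~\cite{cr} for multiplication operators, and by D\"uker~\cite{duker} for normal operators. D\"uker, Ruiz-Medina, and Zoubouloglou~\cite{drz} obtain non-Gaussian limits for nonlinear functions of Gaussian sequences. In these long memory theorems the normalization is $n^{-H}$, with $H$ read off from the model. One would like to know whether this form is forced, as it is in $\mathbb R^q$. Does every operator self-similar process have an exponent?

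The answers known to us are partial. Krakowiak~\cite{krakowiak} extends Sharpe's theorem to Banach spaces under a compactness assumption on a semigroup generated by the norming operators. Matache and Matache~\cite{matache} obtain an exponent under differentiability and spanning assumptions on $\E\xi(t)$, and also for proper processes in Hilbert space with a commuting scaling family of positive operators.

In this paper, we settle the question. One half of Lamperti's theorem survives when the ratios of the norming operators are bounded (Theorem~\ref{thm:lamperti}). An exponent exists if and only if a stability condition holds, and this is so whenever the symmetries of the process are bounded (Theorem~\ref{thm:exponent}). In general, however, the answer is negative. Every infinite-dimensional $\mathbb E$ carries an operator self-similar L\'evy process with no scaling semigroup (Theorem~\ref{thm:banach}). There is a linear process \eqref{eq:X} that satisfies the functional central limit theorem with an operator self-similar Gaussian limit that has no scaling semigroup (Theorem~\ref{thm:fclt}). Finally, the failure cannot always be blamed on the choice of the norm: there is a L\'evy process for which no linear change of the state space helps (Theorem~\ref{thm:intrinsic}).

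The source of the difference is the following. Hudson and Mason find $a^H$ inside the group of all scaling matrices, which is a Lie group. In infinite dimensions, the corresponding group may realize every ratio $a$ although none of its elements with $a\ne1$ has roots of all orders.

Section~\ref{sec:pre} collects facts about scaling operators and defines the linear process. The three examples are constructed in Section~\ref{sec:oss}. The theorems are stated and proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}
\subsection{Scaling operators}
We call $\xi$ \emph{nondegenerate} if the supports of the $\xi(t)$, $t\ge0$, span a dense subspace of $\mathbb E$. It is \emph{proper} if the law of each $\xi(t)$, $t>0$, is full, that is, not concentrated on a closed affine hyperplane. Proper processes are nondegenerate. Put
$$
\mathcal S_a=\mathcal S_a(\xi)=\{A\in L(\mathbb E):A\xi\eqf\xi(a\,\cdot)\},\quad a>0.
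$$
The elements of $\mathcal S_1$ are the \emph{symmetries} of $\xi$. We have $\mathcal S_a\mathcal S_b\subset\mathcal S_{ab}$, and $A^{-1}\in\mathcal S_{1/a}$ if $A\in\mathcal S_a$ is invertible. If $\xi$ is nondegenerate, each $A\in\mathcal S_a$ has dense range. Recall that, on norm bounded subsets of $L(\mathbb E)$, the strong operator topology is metrizable and multiplication is jointly continuous.

The next lemma is a convergence of types result of a known kind (compare Linde and Siegel~\cite{linde}). We include its proof.

\begin{lemma}\label{lem:types}
Let $\xi$ be nondegenerate. Suppose that $\xi_k\tof\xi$, $A_k\xi_k\tof\xi'$ and $C=\sup_k\|A_k\|<\infty$. Then a subsequence of $\{A_k\}$ converges strongly, and its limit $A$ satisfies $A\xi\eqf\xi'$.
\end{lemma}
\begin{proof}
Let $x$ be in the support of $\xi(t)$ and let $\delta>0$. There is $p>0$ such that $P(\|\xi_k(t)-x\|<\delta)>p$ for large $k$. By tightness, there is a compact set $K$ with $P(A_k\xi_k(t)\in K)>1-p$ for all $k$. The two events intersect, so $\operatorname{dist}(A_kx,K)\le C\delta$ for large $k$. Hence $\{A_kx\}$ is relatively compact. Countably many such $x$ span a dense subspace, and a diagonal argument gives the subsequence. It converges uniformly on compact sets, so $A_k\xi_k\tof A\xi$ along it.
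\end{proof}

No regularity in $a$ is assumed in \eqref{eq:oss}, but local boundedness can be arranged.

\begin{prp}\label{prp:baire}
Let $\xi$ be nondegenerate and let $\mathcal A\subset L(\mathbb E)$ be a strongly closed algebra containing $I$. Suppose that each $\mathcal S_a$ contains an invertible element $T(a)$ of $\mathcal A$. Then these elements can be chosen so that
$$
\sup_{1\le a\le e}\bigl(\|T(a)\|+\|T(a)^{-1}\|\bigr)<\infty.
$$
\end{prp}
\begin{proof}
Let $F_N$ be the set of $s\in\mathbb R$ for which there is $A_s\in\mathcal S_{e^s}$ with $A_s^{\pm1}\in\mathcal A$ and $\|A_s^{\pm1}\|\le N$. Lemma~\ref{lem:types}, applied to the operators and to their inverses, shows that $F_N$ is closed. By Baire's theorem, some $F_N$ contains an interval $[r,r+1/q]$ with $q\in\mathbb N$. For $0\le s\le1$, take $T(e^s)=(A_{r+s/q}A_r^{-1})^q$.
\end{proof}

\subsection{Change of the state space}
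We identify real processes that are modifications of each other, and write $V_k\to V$ if
$$
\sup_{t\le R}\E\min\{1,|V_k(t)-V(t)|\}\to0\quad\text{for each }R>0.
$$
This convergence is given by a complete metric. Let $\mathcal V(\xi)$ be the closure of $\{f(\xi):f\in\mathbb E^*\}$.

\begin{dfn*}
Two processes $\xi$ and $\xi'$ on the same probability space, with values in possibly different separable Banach spaces, are \emph{linearly equivalent} if $\mathcal V(\xi)=\mathcal V(\xi')$.
\end{dfn*}

This notion covers the passage to a larger or to a smaller state space.

\begin{prp}\label{prp:equiv}
If $J:\mathbb E\to\mathbb F$ is a bounded injective operator into a separable Banach space, then $J\xi$ is linearly equivalent to $\xi$.
\end{prp}
\begin{proof}
Clearly $\mathcal V(J\xi)\subset\mathcal V(\xi)$. The subspace $\{f\in\mathbb E^*:f(\xi)\in\mathcal V(J\xi)\}$ is weak$^*$ sequentially closed, because $\{\xi(t):t\le R\}$ is tight. As $\mathbb E$ is separable, it is weak$^*$ closed by the Krein--\v Smulian theorem. It contains the weak$^*$ dense subspace $J^*\mathbb F^*$, so it equals $\mathbb E^*$.
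\end{proof}

\subsection{Construction of $\{X_k\}$}\label{sec:X}
We use a model with space varying memory, as in \cite{cr}, but with a discrete Sobolev norm and a complex memory parameter. Let $\mathbb S=\{(n,l):n\ge1,\ 0\le l\le n\}$; the points with a given $n$ form the $n$th \emph{row}. Let $\mathbb H$ be the real Hilbert space of functions $z:\mathbb S\to\mathbb C$ with $\|z\|^2=\sum_n\|z\|_n^2<\infty$, where
$$
\|z\|_n^2=|z(n,0)|^2+n\sum_{l=1}^n|z(n,l)-z(n,l-1)|^2.
$$
We have
\begin{equation}\label{eq:max}
2^{-1/2}\max_l|z(n,l)|\le\|z\|_n\le3n\max_l|z(n,l)|.
\end{equation}
The first inequality and the product rule for differences give $\|mz\|_n\le3\|m\|_n\|z\|_n$. Since the indicator of a row has norm one, the operator norm of multiplication by $m:\mathbb S\to\mathbb C$ satisfies
\begin{equation}\label{eq:mult}
\sup_n\|m\|_n\le\|z\mapsto mz\|\le3\sup_n\|m\|_n.
\end{equation}

Fix an injective function $h:\mathbb S\to\mathbb R$ with $|h(n,l)-3/4|\le1/(8n)$ and set
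$$
\beta(n,l)=h(n,l)\ \text{ if }l<n,\qquad\beta(n,n)=h(n,n)+in,\qquad d=3/2-\beta.
$$
Both $h$ and $\operatorname{Re}d$ take values in $[5/8,7/8]$. Let $\rho_j(n,l)$, where $j\in\mathbb Z$ and $0\le l<n$, be independent and identically distributed copies of a complex random variable $\rho$ with $\E\rho=\E\rho^2=0$ and $\E|\rho|^2=1$. We couple the two ends of each row by putting $\rho_j(n,n)=\rho_j(n,0)$. Define
$$
\varepsilon_j(n,l)=2^{-n}\rho_j(n,l),\qquad(u_jz)(n,l)=2^{-n}(j+1)^{-d(n,l)}z(n,l).
$$
By \eqref{eq:max} and \eqref{eq:mult}, $\E\|\varepsilon_0\|^2<\infty$, $\sum_j\|u_j\|^2<\infty$ and $\sum_j\|u_j\|=\infty$. Thus \eqref{eq:X} defines a linear process in $\mathbb H$. The polygonal line through its partial sums is
$$
\zeta(t)=\sum_{k=1}^{\fl t}X_k+(t-\fl t)X_{\fl t+1}=\int_0^tX_{\ce v}\,\mathrm dv,\quad t\ge0.
$$

\section{Three operator self-similar processes}\label{sec:oss}
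\subsection{A L\'evy process in an arbitrary Banach space}
Let $\dim\mathbb E=\infty$. By Markushevich's theorem (see \cite[Section~1.f]{lt}), there is a biorthogonal system $(x_j,f_j)_{j\ge1}$ such that the $x_j$ span a dense subspace of $\mathbb E$ and the $f_j\in\mathbb E^*$ separate points. Rescale it so that $\|x_{2n-1}\|=1$ and $\|x_{2n}\|=n$. Define real-linear maps $J_n:\mathbb C\to\mathbb E$ and $P_n:\mathbb E\to\mathbb C$ by
$$
J_nz=(\operatorname{Re}z)x_{2n-1}+(\operatorname{Im}z)x_{2n},\qquad P_nx=f_{2n-1}(x)+if_{2n}(x).
$$
Choose positive multiples of four $q_1<q_2<\ldots$ with $\sum_n\|J_n\|\|P_n\|/q_n<\infty$. Let $h_n=1+1/q_n$ and let $\Omega_n$ be the group of $q_n$th roots of unity.

Our building blocks are planar operator-stable processes with finite symmetry groups (see Cohen, Meerschaert, and Rosi\'nski~\cite{cohen} for processes of this kind). Let $M_n$ be the image under $(r,\omega)\mapsto r^{h_n+i}\omega$ of the product of $r^{-2}\mathrm dr$ on $(0,\infty)$ and the uniform law on $\Omega_n$. Then
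\begin{equation}\label{eq:tail}
M_n(|z|>y)=y^{-1/h_n},\quad y>0,
\end{equation}
and multiplication by $a^{h_n+i}\omega$, $\omega\in\Omega_n$, sends $M_n$ to $aM_n$. Let $Z_n$ be independent symmetric L\'evy processes in $\mathbb C$ with L\'evy measures $M_n$ and no Gaussian parts. Choose $w_n>0$ so that $P(w_n\|J_n\|\sup_{t\le n}|Z_n(t)|>2^{-n})\le2^{-n}$. The series
$$
\mathcal L(t)=\sum_{n=1}^\infty w_nJ_nZ_n(t)
$$
converges almost surely, locally uniformly in $t$, to a symmetric L\'evy process.

\begin{prp}\label{prp:L}
The process $\mathcal L$ is proper. It has a scaling family of commuting invertible operators such that $T(a)-aI$ is nuclear and $\|T(a)-I\|\to0$ as $a\to1$.
\end{prp}
\begin{proof}
If $0\ne f\in\mathbb E^*$, then $fJ_n\ne0$ for some $n$. So $f(\mathcal L(t))$, $t>0$, has a nonconstant independent summand, and $\mathcal L$ is proper.

Let $c_n(a)=a^{h_n+i}\omega$, where $\omega$ is a point of $\Omega_n$ nearest to $a^{-i}$. Then $|c_n(a)^{\pm1}-a^{\pm1}|=O(1/q_n)$, locally uniformly in $a$. Hence
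$$
T(a)=aI+\sum_nJ_n[c_n(a)-a]P_n
$$
converges in nuclear norm, and $T(a)J_n=J_nc_n(a)$. It follows that these operators commute and that $T(a)\mathcal L\eqf\mathcal L(a\,\cdot)$. Replacing $a$ and $c_n(a)$ in the formula by their reciprocals gives the inverse. Since $c_n(a)\to1$ as $a\to1$, the last claim follows by dominated convergence.
\end{proof}

\subsection{A Gaussian process with stationary increments}
We use the notation of Section~\ref{sec:X}. Let $W_{(n,l)}$, $0\le l<n$, be independent standard complex Brownian motions on $\mathbb R$, and put $W_{(n,n)}=W_{(n,0)}$. For $s=(n,l)$ define
$$
\mathcal G(s,t)=4^{-n}\int_{\mathbb R}\varphi_s(t,x)\,W_s(\mathrm dx),\qquad\varphi_s(t,x)=\int_0^t(v-x)_+^{-d(s)}\mathrm dv,
$$
where $y_+^{-d}=0$ for $y\le0$. Let $\mathbb K$ be the group of functions $\omega:\mathbb S\to\mathbb C$ with $|\omega|=1$ and $\omega(n,n)=\omega(n,0)$ for all $n$. Since $\varphi_s(at,ax)=a^{1-d(s)}\varphi_s(t,x)$, the scaling and the rotation invariance of Brownian motion give
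\begin{equation}\label{eq:Gscale}
\{\mathcal G(s,at)\}_{s,t}\eqf\{a^{\beta(s)}\omega(s)\mathcal G(s,t)\}_{s,t},\quad a>0,\ \omega\in\mathbb K.
\end{equation}
Multiplication by $a^\beta$ is in general unbounded on $\mathbb H$. We therefore spread the phase along each row. Let $\theta_n(a)\in(-\pi,\pi]$ be congruent to $n\log a$ modulo $2\pi$ and put
\begin{equation}\label{eq:TG}
(T_{\mathcal G}(a)z)(n,l)=a^{h(n,l)}e^{i\theta_n(a)l/n}z(n,l).
\end{equation}

\begin{prp}\label{prp:G}
The process $\mathcal G(t)=\mathcal G(\cdot,t)$ is a proper zero mean Gaussian process in $\mathbb H$ with stationary increments and a continuous version. The operators \eqref{eq:TG} are bounded and invertible, they form a scaling family, and $\sup_{\lambda>0}\|T_{\mathcal G}(\lambda)^{-1}T_{\mathcal G}(a\lambda)\|<\infty$ for each $a>0$.
\end{prp}
\begin{proof}
For $h\in[5/8,7/8]$ and $0\le u\le t\le R$, a change of variables gives
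\begin{equation}\label{eq:dom}
\int_{\mathbb R}\Bigl[\int_u^t|v-x|^{h-3/2}\mathrm dv\Bigr]^2\mathrm dx=C(h)|t-u|^{2h}\le C_R|t-u|^{5/4},
\end{equation}
where $C_R$ denotes a constant that depends only on $R$. By Kolmogorov's chaining argument, each coordinate has a continuous version with
\begin{equation}\label{eq:sup}
\E\sup_{t\le R}|\mathcal G((n,l),t)|^2\le C_R16^{-n}.
\end{equation}
By \eqref{eq:max}, the sum of the rows converges in $C([0,R];\mathbb H)$. The increments are stationary because the integrand of $\varphi_s$ depends only on $v-x$.

On $(0,1)$, the functions $\varphi_{(n,0)}(1,\cdot)$ and $\varphi_{(n,n)}(1,\cdot)$ are nonzero multiples of different powers of $1-x$. Hence the $n$th row of $\mathcal G(1)$ has a nonsingular covariance. The rows are independent. So \eqref{eq:Gscale} yields constants $\kappa_s>0$ such that
\begin{equation}\label{eq:var}
\E f(\mathcal G(t))^2\ge\kappa_s\|f_s\|^2t^{2h(s)},\quad f\in\mathbb H^*,\ s\in\mathbb S,\ t>0,
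\end{equation}
where $f_s:\mathbb C\to\mathbb R$ is the restriction of $f$ to the coordinate $s$. In particular, $\mathcal G$ is proper.

Neighbouring values of $h$ in the $n$th row differ by at most $1/(4n)$, so $\sup_n\|a^h\|_n<\infty$ for each $a>0$. Also, the function $l\mapsto e^{i\theta l/n}$ has norm at most $(1+\theta^2)^{1/2}$ in that row. All the claims about norms now follow from \eqref{eq:mult}. Finally, the multiplier in \eqref{eq:TG} equals $a^\beta\omega_a$ with $\omega_a\in\mathbb K$, so \eqref{eq:Gscale} gives \eqref{eq:oss}.
\end{proof}

\subsection{A L\'evy process in $L_2(\mu)$}\label{sec:Y}
We start from an infinite product measure with a large group of translations, of the type discussed by Yamasaki~\cite{yamasaki}. After an exponential tilt, the translations rescale it. Commuting maps that rescale an infinite measure also appear in the theory of squashable transformations; see Aaronson, Lema\'nczyk, and Voln\'y~\cite{alv}.

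Let $\mathbb X$ be the set of integer sequences $x=(x_n)_{n\ge1}$, with unit vectors $e_n$, and let $I_n=\{0,\ldots,n^4-1\}$. On $\mathbb Z^N\times\prod_{n>N}I_n$, take the product measure whose $n$th factor gives mass $n^{-4}$ to each point. These measures are consistent and define a $\sigma$-finite measure $M_*$ on $\mathbb X$, carried by the union of these sets over $N\ge0$. It is invariant under translations by
$$
G=\Bigl\{g\in\mathbb X:\sum_nn^{-4}|g_n|<\infty\Bigr\}.
$$
Indeed, $M_*$ and its translate by $g$ agree on each set $\mathbb Z^N\times\prod_{n>N}(I_n\cap(I_n+g_n))$, and the union of these sets carries both measures by the Borel--Cantelli lemma.

The series $\chi(x)=\sum_n2^{-n}x_n$ converges on $G$ and $M_*$-almost everywhere. The measure $M=e^\chi M_*$ satisfies
\begin{equation}\label{eq:M}
M(C+g)=e^{\chi(g)}M(C),\quad g\in G.
\end{equation}
Put $C_N=\{0\}^N\times\prod_{n>N}I_n$, so that $M(C_N)\le M(C_0)<\infty$. We note two facts.
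\begin{enumerate}[(I)]
\item\label{it:dense} The indicators of the sets $C_N+k$, where $N\ge0$ and $k\in\mathbb X$ is finitely supported, span a dense subspace of $L_2(M)$.
\item\label{it:erg} A measurable function that is invariant under translation by every $e_n$ is constant $M$-almost everywhere.
\end{enumerate}
Both hold because $M_*$ is a product probability on $C_0$ and the sets $C_0+k$ cover almost all of $\mathbb X$. For \eqref{it:dense} use the density of cylinder functions, and for \eqref{it:erg} use Kolmogorov's zero-one law.

Let $\nu=\bigotimes_n\nu_n$, where the probability $\nu_n(\{j\})$ is proportional to $e^{-b_n|j|}$ and $b_n=3/n^2$. Summing geometric series gives
$$
\int|j|\,\mathrm d\nu_n=\frac1{\sinh b_n}\le\frac{n^2}3,\qquad\int e^{2^{-n}|j|}\mathrm d\nu_n=\frac{\tanh(b_n/2)}{\tanh((b_n-2^{-n})/2)}\le\frac1{1-n^22^{-n}/3}.
$$
Hence $\nu(G)=1$ and $\int e^\chi\mathrm d\nu<\infty$. If $g\in\mathbb X$ is bounded, then
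\begin{equation}\label{eq:quasi}
\nu(\,\cdot+g)\le\exp\Bigl(\sum_nb_n|g_n|\Bigr)\nu.
\end{equation}
The measure $\mu=\nu\otimes\sum_{N\ge0}2^{-N}\delta_N$ on $G\times\mathbb N_0$ satisfies, by \eqref{eq:M},
\begin{equation}\label{eq:HS}
\int M(C_N+g)\,\mu(\mathrm dg,\mathrm dN)<\infty.
\end{equation}

Next we make the jumps of the process record the translations by $e_n$. Choose numbers $\alpha_n,\gamma_n\in(0,1)$, $n\ge1$, that are jointly algebraically independent over $\mathbb Q$. Let $M'=M\otimes\sum_{n\ge0}2^{-n}\delta_n$ on $\mathbb X\times\mathbb N_0$. For $f:\mathbb X\to\mathbb R$ put $\tau_nf=f(\cdot+e_n)$ and
$$
\Phi f(x,0)=f(x),\qquad\Phi f(x,n)=\alpha_nf(x)+\gamma_n\tau_nf(x),\quad n\ge1.
$$
In $L_2(M)$ we have $\|\tau_nf\|^2=\exp(-2^{-n})\|f\|^2$. Therefore $\|f\|\le\|\Phi f\|_{L_2(M')}\le3\|f\|$. Let $\widetilde\Pi$ be a compensated Poisson random measure with intensity $\mathrm dt\otimes M'$ and define
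$$
Y_f(t)=\int_{(0,t]\times\mathbb X\times\mathbb N_0}\Phi f\,\mathrm d\widetilde\Pi,\quad f\in L_2(M),\qquad\mathcal Y(t)=\{Y_{\one_{C_N+g}}(t)\}_{(g,N)}.
$$
By \eqref{eq:HS}, $\mathcal Y(t)$ is the compensated Poisson integral of a square integrable $L_2(\mu)$-valued kernel. So $\mathcal Y$ is a zero mean L\'evy process in $L_2(\mu)$. Its jumps are bounded, since $|\Phi\one_C|\le2$ and $\mu$ is finite. We regard $\mathcal Y$ as a process in the closed span $\mathbb H'\subset L_2(\mu)$ of the supports of the $\mathcal Y(t)$.

\begin{prp}\label{prp:Y}
The process $\mathcal Y$ is proper in $\mathbb H'$ and has a scaling family of commuting invertible operators. Moreover, $Y_f\in\mathcal V(\mathcal Y)$ for every $f\in L_2(M)$.
\end{prp}
\begin{proof}
If $\langle\mathcal Y(t),y\rangle$ is constant for one $t>0$, then it vanishes for all $t$, so $y\perp\mathbb H'$. Thus $\mathcal Y$ is proper.

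For bounded $g\in\mathbb X$, let $(U_gy)(g',N)=y(g'+g,N)$. By \eqref{eq:quasi}, these operators form a commutative group in $L(L_2(\mu))$. The kernel of $U_g\mathcal Y$ is that of $\mathcal Y$ composed with $x\mapsto x-g$, and this map sends $M$ to $e^{\chi(g)}M$. Hence $U_g\mathcal Y\eqf\mathcal Y(e^{\chi(g)}\cdot)$, and in particular $U_g\mathbb H'=\mathbb H'$. By binary expansion, every real number equals $\chi(g)$ for some bounded $g$. This gives the scaling family.

We have $\langle\mathcal Y,y\rangle=Y_{Ky}$, where $Ky=\int y(g,N)\one_{C_N+g}\,\mathrm d\mu\in L_2(M)$. It remains to show that $K$ has dense range. If $f$ is orthogonal to the range, then $f\perp\one_{C_N+g}$ for $\mu$-almost all $(g,N)$. By \eqref{eq:quasi}, there is $g\in G$ such that $f\perp\one_{C_N+k+g}$ for all $N$ and all finitely supported $k$. Now \eqref{eq:M} and \eqref{it:dense} give $f=0$.
\end{proof}

\section{Main results}\label{sec:main}
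\subsection{Scaling limits and exponents}
We first state the positive results.

\begin{thm}\label{thm:lamperti}
A nondegenerate process $\xi$ has a scaling family of invertible operators if and only if there are a process $\eta$ and invertible operators $A_\lambda\in L(\mathbb E)$ such that $A_\lambda\eta(\lambda\,\cdot)\tof\xi$ as $\lambda\to\infty$ and
\begin{equation}\label{eq:ratio}
\limsup_{\lambda\to\infty}\|A_\lambda A_{a\lambda}^{-1}\|<\infty\quad\text{for each }a>0.
\end{equation}
\end{thm}

\begin{remark}
Without \eqref{eq:ratio}, every process $\xi$ in $\ell_2$ is such a limit. Let $\pi_n$ be the projection onto the first $n$ coordinates and choose unitary operators $O_n$ so that the spaces $O_n\pi_n\ell_2$ are mutually orthogonal. Put $\eta(t)=\sum_nc_nO_n\pi_n\xi(t/n)$, with $c_n>0$ so small that the series converges in probability, locally uniformly in $t$. For $n=\fl\lambda$, let $A_\lambda=[c_n^{-1}\pi_n+\delta_n(I-\pi_n)]O_n^{-1}$. Then $\|A_\lambda\eta(\lambda t)-\pi_n\xi(\lambda t/n)\|\le\delta_n\|\eta(\lambda t)\|$. This tends to zero in probability for all $t$ if $\delta_n>0$ decreases fast enough.
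\end{remark}

\begin{thm}\label{thm:exponent}
A nondegenerate process $\xi$ has an exponent if and only if there are positive numbers $\delta_k\to0$ and invertible operators $A_k\in\mathcal S_{\exp\delta_k}$ such that
\begin{equation}\label{eq:stable}
\sup\{\|A_k^j\|:k\ge1,\ j\in\mathbb Z,\ |j|\delta_k\le1\}<\infty.
\end{equation}
A nondegenerate operator self-similar process has an exponent in each of the following cases:
\begin{enumerate}[(a)]
\item its symmetries are bounded in norm;
\item $\mathbb E$ is a Hilbert space and some scaling family consists of commuting normal operators;
\item the process is zero mean Gaussian and some scaling family satisfies $\|T(a)-I\|\to0$ as $a\to1$.
\end{enumerate}
In case (c) there is a bounded exponent.
\end{thm}

\begin{remark}
Condition \eqref{eq:stable} has the form of the Lax--Richtmyer stability condition for difference schemes. Case (a) always applies if $\dim\mathbb E<\infty$: if symmetries $A_k$ had $\|A_k\|\to\infty$, a limit point of $A_k/\|A_k\|$ would be a nonzero operator that annihilates $\xi$. Case (b) extends the existence result of \cite{matache} from positive to normal operators, and includes the multiplication operators used in \cite{cr}.
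\end{remark}

The next three theorems show that an exponent need not exist.

\begin{thm}\label{thm:banach}
In every infinite-dimensional separable Banach space, the proper operator self-similar L\'evy process $\mathcal L$ has no scaling semigroup, and hence no exponent. None of its scaling families is weakly continuous on an open interval.
\end{thm}

The law of $\mathcal L(1)$ is full and operator-stable: it is the law of $T(n)^{-1}$ applied to a sum of $n$ independent copies of $\mathcal L(1)$. Both Sharpe and Hudson and Mason allow deterministic shifts in the scaling relation, but these vanish for a symmetric process. Since a L\'evy process is determined by its law at time one, we obtain the following.

\begin{cor*}
Each of the theorems of Sharpe and of Hudson and Mason on the existence of exponents holds in a separable Banach space if and only if the space is finite-dimensional.
\end{cor*}

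\begin{thm}\label{thm:fclt}
For the linear process of Section~\ref{sec:X} and each $R>0$,
$$
T_{\mathcal G}(\lambda)^{-1}\zeta(\lambda\,\cdot)\xrightarrow{\mathcal D}\mathcal G\quad\text{as}\quad\lambda\to\infty
$$
in $C([0,R];\mathbb H)$, and the norming operators satisfy \eqref{eq:ratio}. The limit is a proper operator self-similar Gaussian process with stationary increments. It has no scaling semigroup, and hence no exponent.
\end{thm}

By \eqref{eq:Gscale}, $\mathcal G$ does have an exponent, multiplication by $\beta$, in the larger space with squared norm $\sum_{n,l}(n+1)^{-1}|z(n,l)|^2$. Such a remedy is not always available.

\begin{thm}\label{thm:intrinsic}
The Hilbert space valued L\'evy process $\mathcal Y$ is proper and operator self-similar, but no process linearly equivalent to $\mathcal Y$, in any separable Banach space, has a scaling semigroup.
\end{thm}

\begin{remark}
Call $A_\lambda$ regularly varying if $A_\lambda A_{a\lambda}^{-1}$ converges strongly as $\lambda\to\infty$ for each $a>0$. This holds for $A_\lambda=\lambda^{-H}$, and such normalizations are the standard ones in $\mathbb R^q$ (see \cite{ms}). If also $A_\lambda\eta(\lambda\,\cdot)\tof\xi$, the limit operators satisfy \eqref{eq:oss} by Lemma~\ref{lem:types}, and they are multiplicative in $a$. So none of $\mathcal L$, $\mathcal G$ and $\mathcal Y$ is the limit of any process under a regularly varying normalization.
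\end{remark}

\begin{remark}
By Proposition~\ref{prp:L} and Theorem~\ref{thm:banach}, neither normality in case (b) nor Gaussianity in case (c) of Theorem~\ref{thm:exponent} can be dropped. By Theorem~\ref{thm:fclt}, neither can the continuity assumption in case (c). We do not know whether a Gaussian process can have the property in Theorem~\ref{thm:intrinsic}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:lamperti} and Theorem~\ref{thm:exponent}}
\subsubsection*{Scaling limits}
Suppose that $\xi_\lambda=A_\lambda\eta(\lambda\,\cdot)\tof\xi$ and that \eqref{eq:ratio} holds. Fix $a>0$ and put $B_\lambda=A_\lambda A_{a\lambda}^{-1}$. Then
$$
B_\lambda\xi_{a\lambda}=\xi_\lambda(a\,\cdot)\quad\text{and}\quad B_\lambda^{-1}\xi_\lambda=\xi_{a\lambda}(\cdot/a).
$$
Both $B_\lambda$ and $B_\lambda^{-1}$ are bounded for large $\lambda$. By Lemma~\ref{lem:types}, both converge strongly along some sequence $\lambda_k\to\infty$. The limits are inverse to each other, and the first lies in $\mathcal S_a$.

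Conversely, take $T(b)$, $1\le b\le e$, from Proposition~\ref{prp:baire} with $\mathcal A=L(\mathbb E)$. For $\lambda=e^jb$ with $j\in\mathbb Z$ and $1\le b<e$, let $A_\lambda=[T(e)^jT(b)]^{-1}$. Then $A_\lambda\xi(\lambda\,\cdot)\eqf\xi$. If $a\lambda=e^{j'}b'$ is written in the same way, then $A_\lambda A_{a\lambda}^{-1}=T(b)^{-1}T(e)^{j'-j}T(b')$ with $|j'-j|\le1+|\log a|$. This gives \eqref{eq:ratio} and proves Theorem~\ref{thm:lamperti}.

\subsubsection*{The stability condition}
If $H$ is an exponent, then $A_k=e^{\delta_kH}$ satisfies \eqref{eq:stable}. Conversely, let $C$ be the supremum in \eqref{eq:stable}. We may assume that $\delta_k\le1$, and then $\|A_k^j\|\le C^{1+2|j|\delta_k}$ for all $j\in\mathbb Z$.

Choose positive integers $N_k$ such that $N_k\delta_k\to1$ and each positive integer divides $N_k$ for large $k$. For $r\in\mathbb Q$, the operators $A_k^{rN_k}$ are defined for large $k$, they are bounded in $k$, and $A_k^{rN_k}\xi\tof\xi(e^r\cdot)$. By Lemma~\ref{lem:types} and a diagonal argument, we may assume that they converge strongly to an operator $S(r)$ for every $r\in\mathbb Q$. Then $S(0)=I$ and
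$$
S(r)\in\mathcal S_{e^r},\qquad S(r+r')=S(r)S(r'),\qquad\|S(r)\|\le C^{1+2|r|}.
$$

The map $S$ need not be continuous. Let $\Gamma$ be the closure of its graph in $\mathbb R\times L(\mathbb E)$, with the strong topology on the second factor. If $(s,A)\in\Gamma$, then $\|A\|\le C^{1+2|s|}$ and $A\in\mathcal S_{e^s}$. Thus $\Gamma$ is a commutative semigroup with continuous multiplication, and each set $\Gamma\cap\{|s|\le R\}$ is compact by Lemma~\ref{lem:types}. If $(r_k,S(r_k))\to(s,A)$, any limit point of $(-r_k,S(-r_k))$ is an inverse of $(s,A)$. Inversion has a closed graph and preserves these compact sets, so it is continuous.

Therefore $\Gamma$ is a locally compact abelian group. The projection $p:\Gamma\to\mathbb R$ is proper and has dense image. So it has a compact kernel and induces a topological isomorphism $\Gamma/\ker p\cong\mathbb R$. Such an extension splits, by a standard use of Pontryagin duality (see Hewitt and Ross~\cite{hr}). Namely, the dual map $\hat p$ identifies $\mathbb R$ with the annihilator of $\ker p$, which is an open subgroup of $\hat\Gamma$. As $\mathbb R$ is divisible, there is a homomorphism $\sigma:\hat\Gamma\to\mathbb R$ with $\sigma\hat p=\mathrm{id}$. It is continuous because it is continuous on an open subgroup. Its dual $\hat\sigma:\mathbb R\to\Gamma$ is a continuous homomorphism with $p\hat\sigma=\mathrm{id}$. The second component of $\hat\sigma(s)$ belongs to $\mathcal S_{e^s}$ and defines the required $C_0$-group.

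\subsubsection*{Cases (a) and (b)}
In case (a), let $\mathcal A=L(\mathbb E)$. In case (b), let $\mathcal A$ be the strongly closed algebra generated by $I$, the scaling family and its adjoints. By Fuglede's theorem it is commutative and self-adjoint, so its elements are normal. In this case, let $A\in\mathcal A\cap\mathcal S_1$ and let $F$ be the spectral projection of $A^*A$ for $[c,\infty)$, where $c>1$. Then $\|A^k\xi(t)\|^2\ge c^k\|F\xi(t)\|^2$, and the law of the left-hand side does not depend on $k$. Hence $F\xi(t)=0$ for all $t$, so $F=0$ and $\|A\|\le1$. Thus $\mathcal A\cap\mathcal S_1$ is bounded in both cases.

Each $A\in\mathcal A\cap\mathcal S_1$ is invertible in $\mathcal A$. Indeed, by Lemma~\ref{lem:types} there are $n_1<n_2<\ldots$ with $A^{n_k}\to B\in\mathcal S_1$ strongly, and the operators $A^{n_{k+1}-n_k-1}$ have a strong limit point $A'\in\mathcal A$. Then $AA'B=B$. Since $B$ has dense range, $A'A=AA'=I$.

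If $A\in\mathcal A\cap\mathcal S_a$ and $B\in\mathcal A\cap\mathcal S_{1/a}$, then $AB$ and $BA$ are symmetries, so $A$ is invertible in $\mathcal A$ as well. Take $T(a)$ from Proposition~\ref{prp:baire}. For $A\in\mathcal A\cap\mathcal S_a$ and $1\le a\le e$, the operator $AT(a)^{-1}$ and its inverse lie in $\mathcal A\cap\mathcal S_1$. So $\|A^{\pm1}\|$ is bounded uniformly in $A$ and $a$. Consequently, any $A_k\in\mathcal A\cap\mathcal S_{\exp(1/k)}$ satisfy \eqref{eq:stable} with $\delta_k=1/k$.

\subsubsection*{Case (c)}
Define $Q(t,u):\mathbb E^*\to\mathbb E$ by $Q(t,u)f=\E[f(\xi(u))\xi(t)]$. Each $A\in L(\mathbb E)$ acts on $L(\mathbb E^*,\mathbb E)$ by $A^\sharp Q=AQA^*$. As $\xi$ is zero mean Gaussian, $A\in\mathcal S_a$ if and only if $A^\sharp Q(t,u)=Q(at,au)$ for all $t,u$. Let $\mathcal B$ be the closed span of the $Q(t,u)$. The restrictions of $T(e^s)^\sharp$ to $\mathcal B$ form a group that is norm continuous at $s=0$. So they equal $e^{s\Lambda}$ for some bounded operator $\Lambda$ on $\mathcal B$.

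For small $\delta>0$, define $H=\delta^{-1}\log T(e^\delta)$ by the power series at $I$, and put $\Lambda'Q=HQ+QH^*$. Then $(e^{sH})^\sharp=e^{s\Lambda'}$. Take $\delta$ so small that $\delta\Lambda$ and $\delta\Lambda'$ both have norm less than $\log2$. The series for $\log(T(e^\delta)^\sharp)$ sums to $\delta\Lambda'$, and its restriction to $\mathcal B$ sums to $\delta\Lambda$. Hence $\Lambda'=\Lambda$ on $\mathcal B$ and $(e^{sH})^\sharp Q(t,u)=Q(e^st,e^su)$. This proves Theorem~\ref{thm:exponent}.

\subsection{Proof of Theorem~\ref{thm:banach}}
Let $A\in\mathcal S_a(\mathcal L)$. We claim that there are $\omega_n\in\Omega_n$ such that
\begin{equation}\label{eq:rigid}
AJ_n=J_na^{h_n+i}\omega_n\ \text{ for all }n,\qquad a^{2i}\omega_n^2\to1\ \text{ as }n\to\infty.
\end{equation}

Put $B_{nm}=w_n^{-1}w_mP_nAJ_m$. Then $\sum_mB_{nm}Z_m\eqf Z_n(a\,\cdot)$. By independence, the L\'evy measure of $B_{nm}Z_m$ is at most $aM_n$. Every real-linear map $B$ of $\mathbb C$ satisfies $|Bz|^2+|B(iz)|^2\ge\|B\|^2|z|^2$, and $M_m$ is invariant under multiplication by $i$. If $B_{nm}\ne0$, \eqref{eq:tail} therefore gives $c>0$ such that
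$$
cy^{-1/h_m}\le M_m(|B_{nm}z|>y)\le ay^{-1/h_n}\quad\text{for all }y>0.
$$
This forces $m=n$. As the $P_n$ separate points, $AJ_n=J_nB_{nn}$.

The map $B=a^{-h_n-i}B_{nn}$ preserves the full law of $Z_n(1)$. The linear maps of the plane with this property form a compact group (Billingsley~\cite{btypes}), so they preserve an inner product. The group contains multiplication by $i$, so this inner product is a multiple of the Euclidean one. Thus $Bz=\omega z$ or $Bz=\omega\bar z$ with $|\omega|=1$. Also, $B$ preserves the support of $M_n$, which meets the circle of radius $r^{h_n}$ in $r^{h_n+i}\Omega_n$. Taking $r=1$ gives $\omega\in\Omega_n$. The second form of $B$ would require $r^{2i}\in\Omega_n$ for all $r>0$, which is false. This proves the first part of \eqref{eq:rigid}. The second follows from
$$
\|A\|\ge\|Ax_{2n-1}\|\ge a^{h_n}\bigl(n|\operatorname{Im}(a^i\omega_n)|-1\bigr).
$$

Write $\omega_n(a)$ for the roots of unity that correspond to a given $T(a)\in\mathcal S_a$. For a scaling semigroup, $\omega_n(a)=\omega_n(a^{1/q_n})^{q_n}=1$. For a family that is weakly continuous on an interval, each $\omega_n(a)$ is continuous, and hence constant, on that interval. In either case \eqref{eq:rigid} makes $a^{2i}$ constant on an interval. This contradiction proves Theorem~\ref{thm:banach}.

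\subsection{Proof of Theorem~\ref{thm:fclt}}
In view of Proposition~\ref{prp:G}, two claims remain.

\subsubsection*{Convergence in distribution}
For $s=(n,l)$, the definition of $\zeta$ gives
$$
\zeta_\lambda(s,t):=\lambda^{-\beta(s)}\zeta(\lambda t)(s)=4^{-n}\sum_{j\in\mathbb Z}\lambda^{-1/2}\varphi_s^\lambda(t,j/\lambda)\rho_j(s),
$$
where
$$
\varphi^\lambda_s(t,x)=\int_0^t\Bigl(\frac{\ce{\lambda v}-\ce{\lambda x}+1}\lambda\Bigr)_+^{-d(s)}\mathrm dv.
$$
The fraction tends to $v-x$, and it is at least $|v-x|$ whenever it is positive. So the integrand is dominated by $|v-x|^{h(s)-3/2}$. By \eqref{eq:dom} and dominated convergence, $\varphi_s^\lambda(t,\cdot)\to\varphi_s(t,\cdot)$ in $L_2(\mathbb R)$. As $\varphi_s^\lambda(t,\cdot)$ is constant on the intervals $((j-1)/\lambda,j/\lambda]$, the covariances of the real and imaginary parts of $\zeta_\lambda$ converge to those of $\mathcal G$. The weights of the $\rho_j(s)$ are $O(\lambda^{-1/2})$ uniformly in $j$. Lindeberg's theorem thus gives joint convergence at finitely many points $(s,t)$.

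The same domination gives $\E|\zeta_\lambda(s,t)-\zeta_\lambda(s,u)|^2\le C_R16^{-n}|t-u|^{5/4}$ on $[0,R]$. Hence each coordinate is tight (Billingsley~\cite[Theorem~12.3]{billingsley}), and \eqref{eq:sup} holds for $\zeta_\lambda$ uniformly in $\lambda$.

Now $T_{\mathcal G}(\lambda)^{-1}\zeta(\lambda\,\cdot)=\omega_\lambda^{-1}\zeta_\lambda$ with $\omega_\lambda\in\mathbb K$. The group $\mathbb K$ is compact for pointwise convergence and preserves the law of $\mathcal G$. Passing to subsequences, we see that the first $N$ rows of $\omega_\lambda^{-1}\zeta_\lambda$ converge in distribution to those of $\mathcal G$. By \eqref{eq:max},
$$
\sup_\lambda\E\sup_{t\le R}\sum_{n>N}\|\omega_\lambda^{-1}\zeta_\lambda(\cdot,t)\|_n^2\le C_R\sum_{n>N}n^316^{-n}\to0\quad\text{as}\quad N\to\infty.
$$
Convergence in $C([0,R];\mathbb H)$ follows from \cite[Theorem~4.2]{billingsley}.

\subsubsection*{Absence of a scaling semigroup}
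Let $A\in\mathcal S_a(\mathcal G)$ and let $f(z)$ be the real or the imaginary part of $(Az)(s)$. The variance of $f(\mathcal G(t))$ is a multiple of $t^{2h(s)}$. Since $h$ is injective, \eqref{eq:var} gives $f_{s'}=0$ for $s'\ne s$. Thus $A$ acts on each coordinate $s$ separately, by a real-linear map $A_s$. The covariance of $\mathcal G(s,1)$ is a positive multiple of the identity of $\mathbb R^2$, so $a^{-h(s)}A_s$ is orthogonal.

Suppose that $T$ is a scaling semigroup. We have $T(a)=T(\sqrt a)^2$, and the square of an orthogonal map of the plane is a rotation. Therefore $T(a)$ is multiplication by $a^hm_a$, where $|m_a|=1$ and $m_{ab}=m_am_b$.

Write $d_0=d(n,0)$ and $d_1=d(n,n)$. The covariance $\E[\mathcal G((n,n),t)\overline{\mathcal G((n,0),u)}]$ is the integral over $(v,v')\in[0,t]\times[0,u]$ of a function that, for $v>v'$, equals
$$
16^{-n}\int_{\mathbb R}(v-x)_+^{-d_1}(v'-x)_+^{-d_0}\mathrm dx=16^{-n}\,\mathrm B(1-d_0,d_0+d_1-1)(v-v')^{1-d_0-d_1}.
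$$
The beta function has no zeros when its arguments have positive real parts. So this covariance is not identically zero, and comparison with \eqref{eq:Gscale} gives
\begin{equation}\label{eq:ends}
m_a(n,n)/m_a(n,0)=a^{in}.
\end{equation}

Let $\psi_{n,l}(a)\in(-\pi,\pi]$ be the argument of $m_a(n,l)/m_a(n,l-1)$. Multiplication by $a^{-h}$ is bounded, hence so is multiplication by $m_a$. By \eqref{eq:mult}, $\sup_nn\sum_l\psi_{n,l}(a)^2<\infty$. It follows that $\max_l|\psi_{n,l}(a)|\to0$ and that $\sum_l\psi_{n,l}(a)$ is bounded in $n$. By \eqref{eq:ends}, the numbers
$$
j_n(a)=\frac1{2\pi}\Bigl[n\log a-\sum_{l=1}^n\psi_{n,l}(a)\Bigr]
$$
are integers. Fix $a\ne1$ in the index set. Then $j_n(a)$ is unbounded but has bounded increments. Take an integer $q>\sup_n|j_{n+1}(a)-j_n(a)|$ and put $b=a^{1/q}$. Since $m_a=m_b^q$ and $\max_l|\psi_{n,l}(b)|\to0$, we have $\psi_{n,l}(a)=q\psi_{n,l}(b)$ for all $l$ when $n$ is large. Then $j_n(a)=qj_n(b)$. By the choice of $q$, the sequence $j_n(a)$ is eventually constant. This contradiction proves Theorem~\ref{thm:fclt}.

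\subsection{Proof of Theorem~\ref{thm:intrinsic}}
We use the notation of Section~\ref{sec:Y}. The first claim is part of Proposition~\ref{prp:Y}. For the second, we show that every scaling operator, in any state space, comes from a translation of $\mathbb X$.

\begin{lemma}\label{lem:V}
If $V\in\mathcal V(\mathcal Y)$ has zero mean and finite variance at each time, then $V=Y_f$ for a unique $f\in L_2(M)$.
\end{lemma}
\begin{proof}
Uniqueness follows from $\E Y_f(1)^2\ge\|f\|^2$. There are $f_k\in L_2(M)$ with $Y_{f_k}\to V$. We use the identity
$$
-\log|\E e^{i\theta Y_f(t)}|=t\int(1-\cos\theta\Phi f)\,\mathrm dM'.
$$
For $f=f_k-f_l$ and $t=1$, the left-hand side tends to zero as $k,l\to\infty$, uniformly in $\theta\in[0,1]$. Integrating over $\theta$ gives $\int\min\{1,|f_k-f_l|^2\}\mathrm dM\to0$. Passing to a subsequence, we may assume that $f_k\to f$ almost everywhere for some measurable $f$. Then $\Phi f_k\to\Phi f$ almost everywhere. By Fatou's lemma,
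$$
\int(1-\cos\theta\Phi f)\,\mathrm dM'\le-\log|\E e^{i\theta V(1)}|=O(\theta^2)\quad\text{as}\quad\theta\to0.
$$
Dividing by $\theta^2$ and using Fatou's lemma again shows that $f\in L_2(M)$. In the same way, for each $\theta$,
$$
\int(1-\cos\theta\Phi(f_k-f))\,\mathrm dM'\le-\log|\E e^{i\theta[Y_{f_k}(1)-V(1)]}|\to0\quad\text{as}\quad k\to\infty.
$$
Hence the characteristic function of $V(t)-Y_f(t)=\lim_kY_{f_k-f}(t)$ has modulus one. This variable is therefore constant, and its mean is zero.
\end{proof}

\subsubsection*{From scaling operators to operators on $L_2(M)$}
Let $\xi$ be linearly equivalent to $\mathcal Y$ and let $A\in\mathcal S_a(\xi)$. For each continuous linear functional $\phi$ we have $\phi(A\xi)\eqf\phi(\xi(a\,\cdot))$. So the linear map $\phi(\xi)\mapsto\phi(A\xi)$ is well defined and continuous. It extends to a linear map $\widetilde A$ of $\mathcal V(\xi)=\mathcal V(\mathcal Y)$ into itself, with
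$$
(\widetilde AV_1,\widetilde AV_2)\eqf(V_1(a\,\cdot),V_2(a\,\cdot)),\quad V_1,V_2\in\mathcal V(\mathcal Y).
$$
By Proposition~\ref{prp:Y} and Lemma~\ref{lem:V}, $\widetilde AY_f=Y_{Wf}$ for a linear operator $W=W_A$ on $L_2(M)$. It is bounded because $\|\Phi Wf\|^2=a\|\Phi f\|^2$. By construction, $W_{AB}=W_BW_A$. Comparing the L\'evy measures of the two planar processes gives
\begin{equation}\label{eq:levy}
M'\bigl((\Phi Wf_1,\Phi Wf_2)\in F\bigr)=aM'\bigl((\Phi f_1,\Phi f_2)\in F\bigr)
\end{equation}
for all $f_1,f_2\in L_2(M)$ and all Borel sets $F\subset\mathbb R^2\setminus\{0\}$.

\subsubsection*{The operator $W$ preserves indicators and commutes with $\tau_n$}
Let $M(C)<\infty$. The function $\Phi\one_C$ takes values in
$$
\Delta=\{0,1\}\cup\{\alpha_n,\ \gamma_n,\ \alpha_n+\gamma_n:n\ge1\},
$$
and the listed numbers are distinct. Put $f=W\one_C$. By \eqref{eq:levy}, the functions $f$, $\tau_1f$ and $\alpha_1f+\gamma_1\tau_1f$ take values in $\Delta$ almost everywhere. If $f(x)\notin\{0,1\}$ at such a point $x$, then $\alpha_1f(x)+\gamma_1\tau_1f(x)$ is a polynomial of degree two in the $\alpha_n$ and $\gamma_n$ with nonnegative integer coefficients. By algebraic independence it cannot lie in $\Delta$. Hence $W\one_C=\one_{C'}$ for some set $C'$.

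For any set $C$, the function $\Phi\one_C$ equals $1$ exactly on $C\times\{0\}$. It lies in $\{\alpha_n,\alpha_n+\gamma_n\}$ exactly on $C\times\{n\}$, and in $\{\gamma_n,\alpha_n+\gamma_n\}$ exactly on $(C-e_n)\times\{n\}$. Apply \eqref{eq:levy} with $F=\{(1,1)\}$ and with $F=\{\alpha_n,\alpha_n+\gamma_n\}\times\{\gamma_n,\alpha_n+\gamma_n\}$. We obtain
\begin{equation}\label{eq:inner}
\langle Wf_1,Wf_2\rangle=a\langle f_1,f_2\rangle,\qquad\langle Wf_1,\tau_nWf_2\rangle=a\langle f_1,\tau_nf_2\rangle,
\end{equation}
first for indicators and then, by linearity and continuity, on all of $L_2(M)$. Since $\tau_n$ is a multiple of an isometry,
$$
\|W\tau_nf-\tau_nWf\|^2=a\|\tau_nf\|^2-2a\|\tau_nf\|^2+a\|\tau_nf\|^2=0.
$$

\subsubsection*{Identification of the translation}
We work modulo $M$-null sets. By \eqref{eq:inner} and the continuity of $W$, the map $C\mapsto C'$ multiplies measure by $a$, preserves disjointness and respects countable disjoint unions. Cutting sets into pieces of finite measure, we extend it to all measurable sets with the same properties. It commutes with translation by each $e_n$. In particular $\mathbb X'$ is invariant and not null, so $\mathbb X'=\mathbb X$ by \eqref{it:erg}. Thus $C\mapsto C'$ preserves complements and countable unions.

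Fix $n$. The sets $\{x_n=j\}'$, $j\in\mathbb Z$, partition $\mathbb X$. Let $y_n$ be the function equal to $j$ on $\{x_n=j\}'$. Commutation with translations gives $y_n(x+e_n)=y_n(x)+1$ and $y_n(x+e_l)=y_n(x)$ for $l\ne n$. By \eqref{it:erg}, $x_n-y_n(x)$ is almost everywhere equal to an integer $g_n(A)$. In other words,
$$
\{x_n=j\}'=\{x_n=j+g_n(A)\},\quad j\in\mathbb Z.
$$
From $W_{AB}=W_BW_A$ we get $g_n(AB)=g_n(A)+g_n(B)$.

Suppose now that $\xi$ has a scaling semigroup $T$, and take $a\ne1$ in its index set. For every $q\ge1$, the integer $g_n(T(a))=qg_n(T(a^{1/q}))$ is divisible by $q$. So it is zero for each $n$. The map $C\mapsto C'$ associated with $T(a)$ therefore fixes all the sets $\{x_n=j\}$, and hence all measurable sets. But then $M(C_0)=M(C_0')=aM(C_0)$, although $0<M(C_0)<\infty$. This contradiction proves Theorem~\ref{thm:intrinsic}.

\end{document}
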